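\documentclass[10pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathcal N}
\newcommand{\HQ}{\mathcal H_Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cJ}{\mathcal J}
\newcommand{\bR}{\mathbf R}
\newcommand{\p}{\partial}

\begin{document}

\title{\textbf{Small energy Schr\"odinger map flows from $\R^2$ to K\"ahler manifolds: a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Ze Li's theorem that Schr\"odinger map flows of small energy from $\R^2$ to a compact K\"ahler manifold are global and scatter. The frame is built by parallel transport along linear mollifications of the map. In this frame the connection is bounded pointwise by averaged mass densities of the dyadic pieces of the differential fields, and the bilinear virial identity then gives a Strichartz estimate for the covariant Schr\"odinger operator. No heat flow, lateral space, frequency envelope or iteration in the regularity index is needed. The same smallness constant works for all Sobolev norms.
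\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a compact K\"ahler manifold $\N$ of real dimension $2n$, with complex structure $J$ and curvature tensor $\bR$, and embed it isometrically in $\R^N$. We study the Schr\"odinger map flow (SMF)
\begin{equation}\label{SMF}
u_t=J\nabla_j\p_ju,\qquad u(0)=u_0,\qquad u:\R\times\R^2\to\N .
\end{equation}
Here $\nabla$ is the connection on $u^*T\N$, and repeated indices $j$ are summed over $1,2$. If $P^\N_y$ is the orthogonal projection onto $T_y\N$, the equation reads $u_t=\cJ(u)\Delta u$ with $\cJ(y)=JP^\N_y$. For $\N=\mathbb S^2$ this is the Landau--Lifshitz model of a ferromagnet. The energy $\frac12\|\p_xu\|_{L^2_x}^2$ is conserved, and it is invariant under the scaling $u(\lambda^2t,\lambda x)$.

Smooth local solutions were constructed in \cite{SSB,DW,Mc}, and moving frames were used for the global problem in \cite{CSU}. Bejenaru, Ionescu, Kenig and Tataru \cite{BIKT} proved small energy global regularity for $\N=\mathbb S^2$, using Tao's caloric gauge \cite{TaoC} and sums of Galilean lateral spaces. Li \cite{Li} extended this to every compact K\"ahler target, answering a question of Tataru. His proof controls the curvature of $\N$ in the spaces of \cite{BIKT} by an iteration along the harmonic map heat flow.

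A second line of work replaces lateral spaces by bilinear virial estimates; see \cite{Sm,Do,DS}, and \cite{CH,ZZ} for recent related results. The closest paper to the present one is by Dodson and Marzuola \cite{DM}. They treat K\"ahler targets under a weaker smallness condition of Besov type, by an argument simpler than that of \cite{Li}. It still relies on the heat flow and the caloric gauge, on frequency envelopes for the heat-extended fields, and on estimates carried over from \cite{DS}. Here we prove the two theorems of \cite{Li} without these tools. We do not consider the Besov data of \cite{DM}.

\subsection{Main results}

For $Q\in\N$ let $H^s_Q$ be the set of maps $f:\R^2\to\N$ with $f-Q\in H^s(\R^2;\R^N)$, with the distance $\|f-g\|_{H^s}$. Put $\HQ=\bigcap_kH^k_Q$.

\begin{Theorem}\label{T1}
There is $\epsilon_*>0$, depending only on $\N\subset\R^N$, with the following property. If $u_0\in\HQ$ and $\|\p_xu_0\|_{L^2}\le\epsilon_*$, then \eqref{SMF} has a unique global solution $u=S_Q(t)u_0\in C(\R;\HQ)$. It satisfies
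\begin{equation}\label{decay}
\lim_{|t|\to\infty}\|u(t)-Q\|_{L^\infty_x}=0 .
\end{equation}
Moreover, there are $h^j_\pm,g^j_\pm\in\bigcap_kH^k(\R^2;\C^N)$, $1\le j\le n$, such that for every $k\ge0$
\begin{equation}\label{scat}
\lim_{t\to\pm\infty}\Big\|u(t)-Q-\sum_{j=1}^n\Re(e^{it\Delta}h^j_\pm)-\sum_{j=1}^n\Im(e^{it\Delta}g^j_\pm)\Big\|_{H^k_x}=0 .
\end{equation}
\end{Theorem}

\begin{Theorem}\label{T2}
For every $\sigma\ge0$ the solutions of Theorem \ref{T1} satisfy
\begin{equation}\label{unif}
\sup_{t\in\R}\|u(t)-Q\|_{H^{\sigma+1}_x}\le C_\sigma\|u_0-Q\|_{H^{\sigma+1}} .
\end{equation}
The map $S_Q$ extends continuously from $\mathfrak B^\sigma=\{f\in H^{\sigma+1}_Q:\|\p_xf\|_{L^2}\le\epsilon_*\}$ to $C(\R;H^{\sigma+1}_Q)$, with the topology of uniform convergence on $\R$.
\end{Theorem}

\begin{Remark}
These statements contain Theorems 1.1 and 1.2 of \cite{Li}. There the limit \eqref{scat} is taken in $\dot H^1$, and the smallness constant in the second theorem depends on the range of $\sigma$.
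\end{Remark}

\subsection{Moving frames}

For a section $X$ of $u^*T\N$ set $\cL X=\nabla_tX-J\nabla_j\nabla_jX$. Since $\nabla J=0$, differentiating \eqref{SMF} gives
\begin{equation}\label{diff}
\cL\,\p_ku=J\bR(\p_ku,\p_ju)\p_ju,\qquad k=1,2 .
\end{equation}
A \emph{frame} is a smooth family of real-linear isometries $e(t,x):\C^n\to T_{u(t,x)}\N\subset\R^N$ with $Je=ei$. Its connection coefficients and differential fields are
\[
A_\alpha=e^T\p_\alpha e\quad(\alpha=t,1,2),\qquad \phi_j=e^T\p_ju\quad(j=1,2).
\]
We write $A=(A_1,A_2)$, $\phi=(\phi_1,\phi_2)$ and $L=\p_t-i\Delta$. Since $\nabla_\alpha(e\psi)=e(\p_\alpha+A_\alpha)\psi$, the equation $\cL(e\psi)=ef$ is equivalent to
\begin{equation}\label{gauged}
L\psi=2i\p_j(A_j\psi)+V\psi+f,\qquad V=-A_t-i\p_jA_j+iA_jA_j .
\end{equation}

\subsection{Overview of the proof}

{\bf Step 1. The gauge.} We mollify $u$ at scale $r$, project the result to $\N$, and transport a fixed frame from $r=\infty$ to $r=0$. At each time this frame satisfies $\|\p_xA\|_{L^2}+\|V\|_{L^2}\lesssim\|\p_xu\|_{L^4}^2$ and
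\[
|A|\lesssim\sum_\nu\nu^{-1}\kappa_\nu*|P_\nu\phi|^2,\qquad \kappa_\nu\ge0,\quad\|\kappa_\nu\|_{L^1}\lesssim1 .
\]

{\bf Step 2. Smoothing.} For a wave $g$ of frequency $\lambda$, the bilinear estimate bounds $\iint|P_\nu\phi|^2|g|^2$ with the factor $\nu/\lambda$. Summing in $\nu$, we bound $\iint|A||g|^2$ with the factor $\lambda^{-1}$. This pays for the derivative in \eqref{gauged}.

{\bf Step 3. A covariant Strichartz estimate.} One continuity argument now gives
\[
\|X\|_{L^\infty_tL^2_x\cap L^4_{t,x}}\lesssim\|X(0)\|_{L^2}+\|\cL X\|_{L^{4/3}_{t,x}}
\]
for every section $X$. Neither the frame nor any frequency decomposition appears in this inequality.

{\bf Step 4. Conclusion.} We apply it to $\nabla^k\p_xu$ and to the tangential part of the difference of two solutions. Curvature terms are estimated by H\"older's inequality, so they never have to be localized in frequency.

\subsection{Main ideas and their sources}

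The gauge imitates the caloric gauge, with a linear mollifier in place of the heat flow. It is also a relative of the microlocal gauges for wave maps in \cite{TaoW,Tat}. That mollifications of a two-dimensional map stay near the target goes back to Schoen and Uhlenbeck \cite{SU}. The bilinear estimate is Bourgain's \cite{Bo}, and its proof in Appendix A is that of Planchon and Vega \cite{PV}. Measuring the source term against translates of the solution follows Ifrim and Tataru \cite{IT}. Recovering the $L^4$ norm from bilinear estimates against linear waves is also done in \cite{DM}. Joining two data by a short path is an idea from \cite{Tat}, used in \cite{BIKT,Li}. The passage to fractional regularity is a standard nonlinear interpolation; see \cite{ABITZ}. What we add is the pointwise bound of Step 1 in this gauge, and the resulting reduction of both theorems to the estimate of Step 3.

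\medskip
\noindent{\bf Notations.} Implicit constants depend only on $\N\subset\R^N$ and on displayed subscripts. The same holds for the small constants $\epsilon_0\gg\epsilon_1\gg\epsilon_2\gg\epsilon_*$. We write $\|\cdot\|_p$ for the norm of $L^p(\R^2)$. Space-time norms are taken over $I\times\R^2$, where $I=[t_0,t_1]$, and $S=S(I)=L^\infty_tL^2_x\cap L^4_{t,x}$. A function is \emph{regular} if it lies in $C^1(I;H^k)$ for all $k$.

Fix a real radial $\chi\in C_c^\infty(\{|\xi|<2\})$ equal to $1$ for $|\xi|\le1$. Let $\chi_r=\chi(rD)$ for $r\ge0$, where $D=-i\p_x$. The letters $\lambda,\mu,\nu$ denote elements of $2^{\mathbb Z}$. Put
\[
P_\lambda=\chi_{1/\lambda}-\chi_{2/\lambda},\qquad \widetilde P_\lambda=\chi_{1/(4\lambda)}-\chi_{8/\lambda},\qquad \psi_\lambda=P_\lambda\psi .
\]
A function \emph{has frequency} $\lambda$ if its spatial Fourier transform is supported in $\{\lambda/8\le|\xi|\le8\lambda\}$. We extend $\cJ$ to a smooth compactly supported function on $\R^N$. We also fix $\Pi\in C_c^\infty(\R^N;\R^N)$ equal to the nearest point projection onto $\N$ in a neighborhood of $\N$.

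\section{Preliminaries}

\subsection{Quoted results}

The only result on SMF that we quote is the local theory for smooth data.

\begin{Proposition}[\cite{DW,Mc}]\label{local}
There is an integer $k_0$ such that, for each $u_0\in\HQ$, problem \eqref{SMF} has a unique solution in $C([-T,T];\HQ)$, where $T>0$ is bounded below in terms of $\|u_0-Q\|_{H^{k_0}}$.
\end{Proposition}

By the equation, such a solution is smooth in time with values in each $H^k_Q$. The map $u(-t)$ solves SMF for the complex structure $-J$, so we only discuss positive times.

We also use textbook inequalities \cite{St,TaoB}. The Strichartz estimate is
\begin{equation}\label{str}
\|g\|_{S}\lesssim\|g(t_*)\|_2+\|Lg\|_{L^{4/3}_{t,x}},\qquad t_*\in I .
\end{equation}
The Littlewood--Paley and Minkowski inequalities give
\begin{equation}\label{LP}
\|g\|_{L^4_{t,x}}^2\lesssim\sum_\lambda\|g_\lambda\|_{L^4_{t,x}}^2,\qquad
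\sum_\lambda\|g_\lambda\|_{L^{4/3}_{t,x}}^2\lesssim\|g\|_{L^{4/3}_{t,x}}^2 .
\end{equation}
For a Schwartz function $\varphi$ with $\varphi(0)=0$ and $1<p<\infty$,
\begin{equation}\label{sq}
\Big\|\Big(\int_0^\infty|\varphi(rD)g|^2\frac{dr}r\Big)^{1/2}\Big\|_p\lesssim_{\varphi,p}\|g\|_p .
\end{equation}
We use without comment the maximal theorem, Schur's test, the Bernstein, Sobolev and Gagliardo--Nirenberg inequalities, and Moser's bound $\|\Pi(F)-Q\|_{H^m}\lesssim_m\|F-Q\|_{H^m}$ for $\|F\|_\infty\lesssim1$.

\subsection{Linear and bilinear estimates}

Define
\[
\cB(g,h)=\sup_{y\in\R^2}\int_I\int_{\R^2}|g(t,x+y)|\,|h(t,x)|\,dx\,dt .
\]
This quantity is subadditive in each argument. For kernels $k,k'\in L^1(\R^2)$ it satisfies
\begin{equation}\label{B}
\cB(g,h)\le\|g\|_{L^4_{t,x}}\|h\|_{L^{4/3}_{t,x}},\qquad \cB(k*g,k'*h)\le\|k\|_1\|k'\|_1\,\cB(g,h).
\end{equation}
For regular functions we set
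\[
[g]^2=\|g\|_S^2+\cB(g,Lg),\qquad [\psi]_*^2=\sum_\lambda[\psi_\lambda]^2 .
\]
We do not need these to be norms. By \eqref{LP}, $\|\psi\|_S\lesssim[\psi]_*$. The mass identity
\begin{equation}\label{mass}
\tfrac{d}{dt}\|g\|_2^2=2\Re\langle Lg,g\rangle
\end{equation}
and the inequality $\|g\|_4^2\lesssim\|g\|_2\|\p_xg\|_2$ give
\[
[\psi_\lambda]^2\lesssim\|\psi_\lambda(t_0)\|_2^2+\|\psi_\lambda\|_{L^2_tH^2_x}^2+\|\p_t\psi_\lambda\|_{L^2_{t,x}}^2 .
\]
Hence $[\psi]_*$ is finite. Computed on $[t_0,T]$, each $[\psi_\lambda]$ is continuous and nondecreasing in $T$. By dominated convergence $[\psi]_*$ is continuous in $T$, and it is $\lesssim\|\psi(t_0)\|_2$ at $T=t_0$.

\begin{Lemma}\label{bil}
If $f,g$ are regular and have frequencies $\mu,\lambda$ respectively, then
\[
\sup_{y\in\R^2}\int_I\int_{\R^2}|f(t,x+y)|^2|g(t,x)|^2\,dx\,dt\lesssim\frac\mu\lambda\,[f]^2[g]^2 .
\]
\end{Lemma}

The proof is in Appendix A.

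\section{The mollified gauge}

\subsection{Construction}

\begin{Lemma}\label{near}
For $f\in H^1_Q$, $r>0$ and $x\in\R^2$, we have $\operatorname{dist}(\chi_rf(x),\N)\lesssim\|\p_xf\|_2$.
\end{Lemma}

\begin{proof}
Since $\|f-\chi_rf\|_2\lesssim r\|\p_xf\|_2$, the disc of radius $r$ about $x$ contains a point $y$ with $f(y)\in\N$ and $|f(y)-\chi_rf(y)|\lesssim\|\p_xf\|_2$. Now use $\|\p_x\chi_rf\|_\infty\lesssim r^{-1}\|\p_xf\|_2$.
\end{proof}

Let $u\in C(I;\HQ)$ solve SMF with $\|\p_xu\|_2\le\epsilon_0$. By Lemma \ref{near} we may define
\[
U(r)=\chi_ru,\qquad v(r)=\Pi(U(r))\in\N,\qquad r\ge0 .
\]
These maps are smooth, $v(0)=u$, and $v(r)\to Q$ as $r\to\infty$. Note that
\begin{equation}\label{Ur}
\p_rU=\varphi(rD)\cdot\p_xu,\qquad\varphi=-i\p_\xi\chi\in C_c^\infty(\R^2\setminus\{0\}).
\end{equation}
Fix an isometry $e^\infty:\C^n\to T_Q\N$ with $Je^\infty=e^\infty i$. Let $e(r,t,x)$ be its parallel transport along the curve $r\mapsto v(r,t,x)$, that is,
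\[
\p_re=(\p_rP^\N_v)\,e,\qquad e(\infty)=e^\infty .
\]
All $(t,x)$-derivatives of $u-Q$ are bounded in $L^2_x$. So the coefficient of this linear equation, and each of its $(t,x)$-derivatives, is $O((1+r)^{-2})$ uniformly on $I\times\R^2$, with constants depending on $u$. Thus $e$ exists, and $e-e^\infty$ and its $(t,x)$-derivatives are $O((1+r)^{-1})$. Parallel transport preserves the metric and $J$, so $e(r)$ is a frame along $v(r)$.

Its coefficients $A_\alpha(r)=e^T\p_\alpha e$ vanish at $r=\infty$. Since $\nabla_re=0$, commuting $\nabla_r$ with $\nabla_\alpha$ gives
\begin{equation}\label{A}
A_\alpha(r)=-\int_r^\infty F_\alpha\,dr',\qquad
F_\alpha=e^T\bR(\p_rv,\p_\alpha v)e=B(U,e)(\p_rU,\p_\alpha U).
\end{equation}
Here $B$ is a fixed smooth function with values in bilinear maps, and $(U,e)$ ranges over a fixed compact set. Splitting $\p_je$ into tangential and normal parts, we also have
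\begin{equation}\label{de}
\p_je=eA_j+(\p_jP^\N_v)\,e .
\end{equation}
The frame used for $u$ is $e(0)$. Its derivatives are bounded, so $\psi$ is regular if and only if $e(0)\psi$ is.

\subsection{Bounds for the connection}

\begin{Proposition}\label{gauge}
At $r=0$ and at every time,
\begin{gather}
\|\p_xA\|_2+\|V\|_2\lesssim\|\p_xu\|_4^2,\label{G1}\\
|A|\lesssim\sum_\nu\nu^{-1}\kappa_\nu*|P_\nu\phi|^2 ,\label{G2}
\end{gather}
where the $\kappa_\nu$ are fixed nonnegative functions with $\|\kappa_\nu\|_1\lesssim1$.
\end{Proposition}

\begin{proof}
Let $\cM$ be the maximal function of $|\p_xu|$, and let $G(r)=\sum_{m\le2}r^m|\p_x^m\p_rU|$. By \eqref{Ur} and \eqref{sq}, for $m\ge0$ and $p=2,4$,
\begin{equation}\label{U}
r^m\big(|\p_x^{m+1}U|+|\p_x^m\p_rU|\big)\lesssim_m\min(r^{-1},\cM),\qquad
\Big\|\Big(\int_0^\infty G^2\frac{dr}r\Big)^{1/2}\Big\|_p\lesssim\|\p_xu\|_p .
\end{equation}

{\bf Step 1. $A$ and $\p_xe$ in $L^2$.} We have $r\|\p_xU\|_\infty\lesssim\sum_{\lambda\le4/r}\lambda r\|P_\lambda\p_xu\|_2$. By Schur's test the left side has norm $\lesssim\|\p_xu\|_2$ in $L^2(dr/r)$. So \eqref{A}, \eqref{U} and \eqref{de} give
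\begin{equation}\label{A2}
\|A(0)\|_2\lesssim\int_0^\infty\|G\|_2\;r\|\p_xU\|_\infty\frac{dr}r\lesssim1,\qquad\|\p_xe(0)\|_2\lesssim1 .
\end{equation}

{\bf Step 2. $\p_xA$ in $L^2$.} Using \eqref{A}, \eqref{de} and \eqref{U} in turn, we get
\[
|F_j|\lesssim r^{-2},\quad|A(r)|+|\p_xe|\lesssim r^{-1},\quad|\p_xF_j|\lesssim r^{-3},\quad|\p_xA(r)|+|\p_x^2e|\lesssim r^{-2}.
\]
The product rule now gives $|F_j|+r^2|\p_x^2F_j|\lesssim G\cM$. Therefore
\[
\lambda\|P_\lambda A(0)\|_2\lesssim\int_0^\infty\min\big(\lambda r,(\lambda r)^{-1}\big)\|G(r)\cM\|_2\frac{dr}r .
\]
By Schur's test, H\"older's inequality and \eqref{U},
\[
\|\p_xA(0)\|_2^2\lesssim\int_{\R^2}\cM^2\int_0^\infty G^2\frac{dr}r\,dx\lesssim\|\p_xu\|_4^4 .
\]
With \eqref{A2} this also gives $\|A(0)\|_4^2\lesssim\|A(0)\|_2\|\p_xA(0)\|_2\lesssim\|\p_xu\|_4^2$.

{\bf Step 3. $A_t$ in $L^2$.} Write $u_t=\p_j(\cJ(u)\p_ju)-q$, where $|q|\lesssim|\p_xu|^2$. Then $u_t=\p_jh_j$ with $h_j=\cJ(u)\p_ju-\p_j\Delta^{-1}q$, and
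\[
\|h\|_4\lesssim\|\p_xu\|_4+\|q\|_{4/3}\lesssim\|\p_xu\|_4(1+\|\p_xu\|_2).
\]
By \eqref{A},
\[
|A_t(0)|\lesssim\Big(\int_0^\infty G^2\frac{dr}r\Big)^{1/2}\Big(\int_0^\infty|r\p_j\chi_rh_j|^2\frac{dr}r\Big)^{1/2}.
\]
By \eqref{sq} both factors have $L^4$ norm $\lesssim\|\p_xu\|_4$. This proves \eqref{G1}.

{\bf Step 4. The pointwise bound.} From now on $e=e(0)$. Write $k_r=r^{-2}k(\cdot/r)$ and $K=(1+|x|)^{-3}$. Each component of $\p_rU$ and $\p_xU$ is a sum of terms $k_r*\p_ju$ with fixed Schwartz functions $k$. By \eqref{A} it suffices to bound $\int_0^\infty|k_r*\p_ju|^2dr$ by the right side of \eqref{G2}.

We have $\p_ju=\sum_\nu eP_\nu\phi_j$ in $L^2$. Put $\rho_\nu=K_{1/\nu}*|P_\nu\phi|^2$. We claim that
\begin{equation}\label{claim}
|k_r*(eP_\nu\phi_j)|\lesssim\min\big(1,(\nu r)^{-1}\big)\,(K_r*\rho_\nu)^{1/2}.
\end{equation}
Write $P_\nu\phi_j=\nu^{-1}\operatorname{div}\Phi$ with $\Phi=\nu\p_x\Delta^{-1}P_\nu\phi_j$. The operators $\widetilde P_\nu$ and $\nu\p_x\Delta^{-1}\widetilde P_\nu$ have kernels $O(K_{1/\nu})$, so Cauchy--Schwarz gives $|P_\nu\phi_j|^2+|\Phi|^2\lesssim\rho_\nu$. Since $e$ is an isometry, \eqref{claim} with the factor $1$ follows from Cauchy--Schwarz. For the other factor we integrate by parts:
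\[
|k_r*(eP_\nu\phi_j)|\lesssim\nu^{-1}K_r*\big((r^{-1}+|\p_xe|)|\Phi|\big)
\lesssim\nu^{-1}\big(r^{-2}+K_r*|\p_xe|^2\big)^{1/2}(K_r*\rho_\nu)^{1/2}.
\]
By \eqref{A2}, $K_r*|\p_xe|^2\lesssim r^{-2}$. This proves \eqref{claim}.

Sum \eqref{claim} in $\nu$ by Cauchy--Schwarz, with the summable weights $\min(\nu r,(\nu r)^{-1})^{1/2}$. This gives
\[
|k_r*\p_ju|^2\lesssim\sum_\nu\theta(\nu r)\,K_r*\rho_\nu,\qquad\theta(s)=\min(s^{-1/2},s^{-3/2}).
\]
Since $\theta\in L^1(0,\infty)$, we obtain \eqref{G2} with $\kappa_\nu=\nu\int_0^\infty\theta(\nu r)K_r*K_{1/\nu}\,dr$.
\end{proof}

\section{Evolution along the Schr\"odinger direction}

In this section $u\in C(I;\HQ)$ solves SMF with $\|\p_xu\|_2\le\epsilon_0$, and we use the frame of Section 3. Put
\[
\delta^2=[\phi_1]_*^2+[\phi_2]_*^2,\qquad\text{so that}\quad\|\p_xu\|_{L^4_{t,x}}\lesssim\delta .
\]

\begin{Lemma}\label{lin}
There is $\delta_0>0$ such that, if $\delta\le\delta_0$, every regular solution of \eqref{gauged} satisfies
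\[
[\psi]_*\lesssim\|\psi(t_0)\|_2+\|f\|_{L^{4/3}_{t,x}} .
\]
\end{Lemma}

\begin{proof}
{\bf Step 1. Smoothing.} Let $g$ be regular of frequency $\lambda$. By \eqref{G2} and Lemma \ref{bil}, for every $y\in\R^2$,
\[
\int_I\int|A(t,x)|\,|g(t,x+y)|^2dx\,dt\lesssim\sum_{\nu,j}\nu^{-1}\frac\nu\lambda[P_\nu\phi_j]^2[g]^2=\lambda^{-1}\delta^2[g]^2 .
\]
By Cauchy--Schwarz, it follows that
\begin{equation}\label{smooth}
\cB(g,A_j\psi_\nu)\lesssim(\lambda\nu)^{-1/2}\delta^2[g][\psi_\nu].
\end{equation}

{\bf Step 2. The source term.} Write $\nu\sim\lambda$ for $\lambda/8\le\nu\le8\lambda$. From \eqref{gauged} and the Fourier supports,
\[
L\psi_\lambda=2i\sum_{\nu\sim\lambda}P_\lambda\p_j(A_j\psi_\nu)+H_\lambda,
\]
where
\[
H_\lambda=P_\lambda(V\psi+f)+2iP_\lambda\p_j\Big((\widetilde P_\lambda A_j)\,\chi_{16/\lambda}\psi+\sum_{\nu\ge16\lambda}(\widetilde P_\nu A_j)\,\psi_\nu\Big).
\]
H\"older's inequality gives
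\[
\|H_\lambda\|_{L^{4/3}_{t,x}}\lesssim\|P_\lambda(V\psi+f)\|_{L^{4/3}_{t,x}}+\|\psi\|_{L^4_{t,x}}\sum_{\nu\ge\lambda}\frac\lambda\nu\|\widetilde P_\nu\p_xA\|_{L^2_{t,x}} .
\]
By \eqref{G1}, $\|\p_xA\|_{L^2_{t,x}}+\|V\|_{L^2_{t,x}}\lesssim\delta^2$. Hence, by \eqref{LP} and Schur's test, the numbers
\[
\beta_\lambda=\delta^2\sum_{\nu\sim\lambda}[\psi_\nu]+\|H_\lambda\|_{L^{4/3}_{t,x}}
\]
satisfy
\begin{equation}\label{beta}
\|\beta\|_{\ell^2}\lesssim\delta^2[\psi]_*+\|f\|_{L^{4/3}_{t,x}} .
\end{equation}
The kernel of $P_\lambda\p_j$ has $L^1$ norm $O(\lambda)$. So \eqref{B} and \eqref{smooth} show that, for every regular $g$ of frequency $\lambda$,
\begin{equation}\label{test}
\cB(g,L\psi_\lambda)\lesssim[g]\,\beta_\lambda .
\end{equation}

{\bf Step 3. Two choices of $g$.} First take $g=\psi_\lambda$. By \eqref{mass} and \eqref{test},
\[
\|\psi_\lambda\|_{L^\infty_tL^2_x}^2+\cB(\psi_\lambda,L\psi_\lambda)\lesssim\|\psi_\lambda(t_0)\|_2^2+[\psi_\lambda]\beta_\lambda .
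\]
Next let $h$ be a test function with $\|h\|_{L^{4/3}_{t,x}}\le1$, and solve $Lg=\widetilde P_\lambda h$ with $g(t_1)=0$. Then $g$ has frequency $\lambda$, and $[g]\lesssim1$ by \eqref{str} and \eqref{B}. Integrating $\frac d{dt}\langle\psi_\lambda,g\rangle=\langle L\psi_\lambda,g\rangle+\langle\psi_\lambda,h\rangle$ over $I$ and using \eqref{test}, we obtain by duality
\[
\|\psi_\lambda\|_{L^4_{t,x}}\lesssim\|\psi_\lambda(t_0)\|_2+\beta_\lambda .
\]
Together these bounds give $[\psi_\lambda]\lesssim\|\psi_\lambda(t_0)\|_2+\beta_\lambda$. Take the $\ell^2$ norm and apply \eqref{beta}. Since $[\psi]_*$ is finite, the term $\delta^2[\psi]_*$ can be absorbed.
\end{proof}

\begin{Proposition}\label{main}
Let $u\in C(I;\HQ)$ solve SMF with $\epsilon=\|\p_xu\|_2\le\epsilon_1$. Then $\|\p_xu\|_{L^4_{t,x}}\lesssim\epsilon$, and every regular section $X$ of $u^*T\N$ satisfies
\begin{equation}\label{cov}
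\|X\|_{S(I)}\lesssim\|X(t_0)\|_2+\|\cL X\|_{L^{4/3}_{t,x}} .
\end{equation}
The constants do not depend on $I$.
\end{Proposition}

\begin{proof}
Let $\delta(T)$ be the quantity $\delta$ computed on $[t_0,T]$. It is continuous, and $\delta(t_0)\lesssim\epsilon$. By \eqref{diff}, $\phi_k$ solves \eqref{gauged} with $|f|\lesssim|\p_xu|^3$. So Lemma \ref{lin} shows that
\[
\delta(T)\le\delta_0\quad\Longrightarrow\quad\delta(T)\lesssim\epsilon+\delta(T)^3 .
\]
For small $\epsilon_1$, continuity gives $\delta(t_1)\lesssim\epsilon$, and in particular $\delta(t_1)\le\delta_0$. Now apply Lemma \ref{lin} to $\psi=e^TX$.
\end{proof}

\section{Proof of Theorem \ref{T1} and Theorem \ref{T2}}

\subsection{Global regularity}

Let $\|\p_xu_0\|_2\le\epsilon_1$, and let $u$ be the solution on an interval $[0,T]$. We have
\[
[\cL,\nabla_l]X=\bR(u_t,\p_lu)X-J\nabla_j\big(\bR(\p_ju,\p_lu)X\big)-J\bR(\p_ju,\p_lu)\nabla_jX .
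\]
Substitute $u_t=J\nabla_j\p_ju$. Induction from \eqref{diff} then shows that $|\cL\nabla^k\p_xu|$ is bounded by a finite sum of products
\begin{equation}\label{prod}
C_k\prod_{i=1}^m|\nabla^{a_i}\p_xu|,\qquad m\ge3,\quad\sum_{i=1}^m(a_i+1)=k+3 .
\end{equation}
By Lemma \ref{interp}(i) and \eqref{cov}, on any subinterval $I=[t_0,t_1]$ and for $k\ge1$,
\[
\|\nabla^k\p_xu\|_{S(I)}\lesssim_k\|\nabla^k\p_xu(t_0)\|_2+\|\p_xu\|_{L^4(I\times\R^2)}^2\|\nabla^k\p_xu\|_{S(I)} .
\]
Since $\|\p_xu\|_{L^4([0,T]\times\R^2)}\lesssim1$, we can cut $[0,T]$ into $O_k(1)$ intervals on which the last term is absorbed. With Lemma \ref{interp}(ii) and energy conservation, this gives
\begin{equation}\label{Hk}
\sup_t\|\p_x^{k}u(t)\|_2\lesssim_k\|\p_x^{k}u_0\|_2,\qquad k\ge1 .
\end{equation}
In particular $u_t$ is bounded in $L^2_x$, so $\|u(t)-Q\|_2$ grows at most linearly. By Proposition \ref{local} the solution is global and unique. Proposition \ref{main} also gives
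\begin{equation}\label{L4}
\|\p_xu\|_{L^4(\R\times\R^2)}\lesssim\|\p_xu_0\|_2 .
\end{equation}

\subsection{Well-posedness}

\begin{Proposition}\label{lip}
If $f,g\in\HQ$ and $\|\p_xf\|_2,\|\p_xg\|_2\le\epsilon_2$, then
\[
\sup_t\|S_Q(t)f-S_Q(t)g\|_2\lesssim\|f-g\|_2 .
\]
\end{Proposition}

\begin{proof}
{\bf Step 1. Nearby solutions.} Fix $T,b>0$. Let $u,\tilde u$ be solutions whose initial gradients have norm at most $\epsilon_1$ in $L^2$ and at most $b$ in $H^{11}$. Put $w=\tilde u-u$. We show that there is $\eta=\eta(b,T)>0$ such that
\begin{equation}\label{close}
\|w(0)\|_2\le\eta\quad\Longrightarrow\quad\sup_{0\le t\le T}\|w(t)\|_2\le C_0\|w(0)\|_2,
\end{equation}
where $C_0$ depends on neither $b$ nor $T$.

Write $w=X+w^\perp$ with $X=P^\N_uw$, and let $\omega=|w|+|\p_xw|+|\p_x^2w|$. Since $w=\Pi(u+w)-\Pi(u)$ and $d\Pi(u)=P^\N_u$, Taylor's formula gives
\[
w^\perp=\int_0^1(1-s)\,d^2\Pi(u+sw)(w,w)\,ds .
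\]
By \eqref{Hk}, it follows that $|w^\perp|+|\p_x^2w^\perp|\lesssim_b\omega^2$. Subtracting the two equations, we get
\[
w_t=\mathcal Aw+O_b(\omega^2)=\mathcal AX+O_b(\omega^2),\qquad\mathcal Aw:=\cJ(u)\Delta w+(d\cJ(u)w)\Delta u .
\]
To identify $P^\N_u\mathcal AX$, differentiate the identity $\cJ(u^s)\Delta u^s=J\nabla_j\p_ju^s$ at $s=0$ along $u^s=\Pi(u+sX)$. This gives
\[
P^\N_u\mathcal AX=J\nabla_j\nabla_jX+J\bR(X,\p_ju)\p_ju .
\]
Also $\nabla_tX=P^\N_uw_t+(\p_tP^\N_u)w^\perp$, because $P^\N_uw^\perp=0$. Hence
\[
\cL X=J\bR(X,\p_ju)\p_ju+O_b(\omega^2).
\]
As long as $\|w\|_2\le1$, interpolation and \eqref{Hk} give
\[
\|\omega^2\|_{4/3}+\|\omega^2\|_2\lesssim\|w\|_{H^3}^2\lesssim\|w\|_2^{3/2}\|w\|_{H^{12}}^{1/2}\lesssim_b\|w\|_2^{3/2}.
\]
Apply \eqref{cov} to $X$. For small $\epsilon_1$, the curvature term is absorbed by \eqref{L4}. Thus $d(t)=\sup_{[0,t]}\|w\|_2$ satisfies
\[
d(t)\le C\|w(0)\|_2+C_{b,T}\,d(t)^{3/2}\qquad\text{whenever }t\le T\text{ and }d(t)\le1 .
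\]
Now \eqref{close} follows by continuity.

{\bf Step 2. A short path.} Assume $f\ne g$ and let $r_0=\|f-g\|_2/\epsilon_2$, so that $\|\chi_{r_0}(f-g)\|_\infty\lesssim\epsilon_2$. Go from $f$ to $\chi_{r_0}f$ along $\chi_rf$, then to $\chi_{r_0}g$ along a segment, and then to $g$ along $\chi_rg$. By Lemma \ref{near}, all these maps take values within $O(\epsilon_2)$ of $\N$. Their gradients are $O(\epsilon_2)$ in $L^2$ and bounded in $H^{11}$. By \eqref{Ur}, the $L^2$ length of the path is $\lesssim r_0\epsilon_2+\|f-g\|_2\lesssim\|f-g\|_2$.

Compose the path with $\Pi$. We obtain a path from $f$ to $g$ in $\HQ$, of $L^2$ length $\lesssim\|f-g\|_2$, whose gradients are at most $\epsilon_1$ in $L^2$ and at most some $b$ in $H^{11}$. Cut it into arcs of length at most $\eta(b,T)$ and add the estimates \eqref{close}. The resulting constant does not depend on $T$.
\end{proof}

Taking $g=Q$ and using \eqref{Hk}, we find that for $f$ as in Proposition \ref{lip} and every integer $m\ge0$,
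\begin{equation}\label{Hm}
\sup_t\|S_Q(t)f-Q\|_{H^m}\lesssim_m\|f-Q\|_{H^m}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}]
Put $\rho=\sigma+1$ and fix an integer $m>\rho$. Constants may now depend on $\rho$ and $m$. For $f\in\mathfrak B^\sigma$ and $\lambda\ge1$, the map $\Pi(\chi_{1/\lambda}f)$ lies in $\HQ$, and its gradient has $L^2$ norm $O(\epsilon_*)\le\epsilon_2$. Let $u^{(\lambda)}$ be the solution with this data, and set
\[
c_\lambda(f)=\lambda^\rho\|P_{2\lambda}(f-Q)\|_2+\lambda^{\rho-m}\|\chi_{1/(2\lambda)}(f-Q)\|_{H^m}.
\]
Then $c(Q)=0$ and $\|c(f)-c(g)\|_{\ell^2}\lesssim\|f-g\|_{H^\rho}$. By Proposition \ref{lip} and \eqref{Hm}, the differences $d_\lambda=u^{(2\lambda)}-u^{(\lambda)}$ satisfy, uniformly in time,
\[
\lambda^\rho\|d_\lambda\|_2+\lambda^{\rho-m}\|d_\lambda\|_{H^m}\lesssim c_\lambda .
\]
Hence $\mu^\rho\|P_\mu d_\lambda\|_2\lesssim\min\big((\mu/\lambda)^\rho,(\lambda/\mu)^{m-\rho}\big)c_\lambda$ for $\mu\ge1$, and $\|\chi_1d_\lambda\|_2\lesssim\lambda^{-\rho}c_\lambda$. By Schur's test, $u^{(\lambda)}$ converges in $H^\rho_Q$, uniformly in time, to a limit $u$ with
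\begin{equation}\label{tail}
\sup_t\|u-u^{(\Lambda)}\|_{H^\rho}^2\lesssim\sum_{\lambda\ge\Lambda}c_\lambda(f)^2 .
\end{equation}
If $f\in\HQ$, then $\Pi(\chi_{1/\lambda}f)\to f$ in $L^2$, so $u=S_Qf$ by Proposition \ref{lip}. Thus $f\mapsto u$ extends $S_Q$. The case $\Lambda=1$ of \eqref{tail}, together with \eqref{Hm} for $u^{(1)}$, gives \eqref{unif}.

If $f_l\to f$ in $\mathfrak B^\sigma$, then $c(f_l)\to c(f)$ in $\ell^2$, so the tails in \eqref{tail} are small uniformly in $l$. For fixed $\Lambda$, the solutions $u_l^{(\Lambda)}-Q$ converge in $L^\infty_tL^2_x$ and are bounded in $L^\infty_tH^m_x$. They therefore converge in $L^\infty_tH^\rho_x$. This proves continuity.
\end{proof}

\subsection{Asymptotic behavior}

Let $u_0$ be as in Theorem \ref{T1}. The function $t\mapsto\|\p_xu(t)\|_4^4$ is integrable by \eqref{L4}. It is Lipschitz by \eqref{Hk} and the equation, so it tends to zero. Now \eqref{decay} follows from \eqref{Hm} and
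\[
\|u-Q\|_\infty\lesssim\|u-Q\|_2^{1/3}\|\p_xu\|_4^{2/3}.
\]

Choose holomorphic coordinates $z\in\C^n$ centered at $Q$ in which the Christoffel symbols $\Gamma$ vanish at $Q$. This is possible because $\N$ is K\"ahler. By \eqref{decay}, for $t\ge T_0$ the solution takes values in a small coordinate ball. There SMF becomes
\[
Lz=i\,\Gamma(z)(\p_jz,\p_jz),\qquad\text{so that}\quad|Lz|\lesssim|z||\p_xu|^2 .
\]
By \eqref{Hm}, $z(t)$ is bounded in every $H^k$. By \eqref{str}, on $[T_0,T_1]$,
\[
\|z\|_{L^4_{t,x}}\lesssim\|z(T_0)\|_2+\|\p_xu\|_{L^4_{t,x}}^2\|z\|_{L^4_{t,x}} .
\]
For large $T_0$ the last term is absorbed, uniformly in $T_1$. Hence $Lz\in L^{4/3}([T_0,\infty)\times\R^2)$. By \eqref{str} again, $e^{-it\Delta}z(t)$ converges in $L^2$ to some $z_+$, which lies in every $H^k$.

There are vectors $E_j,E_j'\in T_Q\N\subset\R^N$ such that
\[
u=Q+\sum_{j=1}^n\big(\Re z^j\,E_j+\Im z^j\,E_j'\big)+O(|z|^2),
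\]
and $\||z|^2\|_2\le\|z\|_\infty\|z\|_2\to0$. Put $h^j_+=z^j_+E_j$ and $g^j_+=z^j_+E'_j$. The function inside the norm in \eqref{scat} then tends to zero in $L^2$ and is bounded in every $H^k$. By interpolation it tends to zero in every $H^k$. This completes the proof of Theorem \ref{T1}.\qed

\section{Appendix A. The bilinear estimate}

\begin{proof}[Proof of Lemma \ref{bil}]
Translation does not change $[f]$, and passing to a component does not increase it. So we may assume that $y=0$ and that $f,g$ are scalar. If $\mu\ge2^{-7}\lambda$, the claim is H\"older's inequality. Assume $\mu<2^{-7}\lambda$.

Let a prime denote $\p_1$, and put $G=Lg$. Define the following functions of $(t,x_1)$:
\begin{gather*}
m_g=\int|g|^2dx_2,\qquad p_g=\int\Im(\bar gg')\,dx_2,\qquad k_g=\int|g'|^2dx_2,\\
a_g=2\int\Re(\bar gG)\,dx_2,\qquad b_g=\int\Im(\bar Gg'+\bar gG')\,dx_2 .
\end{gather*}
The local mass and momentum identities, integrated in $x_2$, are
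\[
\p_tm_g=-2p_g'+a_g,\qquad\p_tp_g=\big(\tfrac12m_g''-2k_g\big)'+b_g .
\]
On functions of frequency $\lambda$, the operator $\p_1$ is convolution with a kernel of $L^1$ norm $O(\lambda)$. So \eqref{B} gives
\begin{equation}\label{dens}
\|m_g\|_{L^\infty_tL^1}+\|a_g\|_{L^1_tL^1}\lesssim[g]^2,\qquad\|p_g\|_{L^\infty_tL^1}+\|b_g\|_{L^1_tL^1}\lesssim\lambda[g]^2 .
\end{equation}
The same holds for $f$, with $\mu$ in place of $\lambda$. Set
\[
\mathcal I(t)=\iint_{y_1<x_1}\big(m_f(y_1)p_g(x_1)-p_f(y_1)m_g(x_1)\big)\,dx_1\,dy_1 .
\]
Differentiating and integrating by parts, we find
\[
\frac{d\mathcal I}{dt}=\int\big(2m_fk_g+2k_fm_g-4p_fp_g+m_f'm_g'\big)\,dx_1+\mathcal E(t),
\]
where $\mathcal E$ collects the four terms containing $a_f,b_f,a_g,b_g$. By \eqref{dens},
\[
\|\mathcal I\|_{L^\infty_t}+\|\mathcal E\|_{L^1_t}\lesssim\lambda[f]^2[g]^2 .
\]

Let $W(t,x_1,x_2,y_2)=g(t,x_1,x_2)\bar f(t,x_1,y_2)$. Expand $|W'|^2$ and use
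\[
\Re(\bar gg'\,\bar ff')=\tfrac14(|g|^2)'(|f|^2)'-\Im(\bar gg')\Im(\bar ff').
\]
This shows that the integrand above equals $2\iint|W'|^2dx_2\,dy_2$. Hence $\|W'\|_{L^2}^2\lesssim\lambda[f]^2[g]^2$, the norm being taken in all four variables.

As a function of $y_2$, $W'$ has Fourier support in $[-8\mu,8\mu]$. We use Bernstein's inequality in $y_2$ to restrict to $y_2=x_2$, and obtain
\[
\|\p_1(g\bar f)\|_{L^2_{t,x}}^2\lesssim\mu\lambda[f]^2[g]^2 .
\]
The same bound holds for $\p_2$. Finally, $g\bar f$ has Fourier support in $\{|\xi|\ge\lambda/16\}$, so $\|g\bar f\|_{L^2_{t,x}}\lesssim\lambda^{-1}\|\p_x(g\bar f)\|_{L^2_{t,x}}$.
\end{proof}

\section{Appendix B. Interpolation inequalities}

The following estimates are of a standard kind; compare \cite{Ha,DW}.

\begin{Lemma}\label{interp}
Let $u\in\HQ$, $Y=\p_xu$, $\|Y\|_2\le1$ and $k\ge1$.
\begin{itemize}
\item[(i)] Each product in \eqref{prod} has $L^{4/3}$ norm $\lesssim_k\|Y\|_4^2\|\nabla^kY\|_4$.
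\item[(ii)] $\|\nabla^kY\|_2\lesssim_k\|\p_x^kY\|_2\lesssim_k\|\nabla^kY\|_2$.
\end{itemize}
\end{Lemma}

\begin{proof}
We may assume $Y\ne0$. Let $\mathcal D$ be $\nabla$ or $\p_x$, and let $p=2$ or $4$. Integration by parts gives $\|\mathcal DZ\|_p^2\lesssim\|Z\|_p\|\mathcal D^2Z\|_p$ for tensor fields $Z$. If $\Lambda$ is defined by $\|\mathcal D^kY\|_p=\Lambda^k\|Y\|_p$, it follows that
\begin{equation}\label{conv}
\|\mathcal D^aY\|_p\lesssim_k\Lambda^a\|Y\|_p,\qquad0\le a\le k .
\end{equation}
Since $|\p_x|Z||\le|\mathcal DZ|$, first order Gagliardo--Nirenberg inequalities hold with $\mathcal D$.

(i) Take $p=4$ and $\mathcal D=\nabla$. From $\|Y\|_4\lesssim\|Y\|_2^{2/3}\|\nabla Y\|_4^{1/3}$ and \eqref{conv} we get $\|Y\|_4\lesssim_k\Lambda^{1/2}$. Thus, for $a<k$,
\[
\|\nabla^aY\|_\infty\lesssim\|\nabla^aY\|_4^{1/2}\|\nabla^{a+1}Y\|_4^{1/2}\lesssim_k\Lambda^{a+1}.
\]
In \eqref{prod} all $a_i\le k$, and all $a_i<k$ if $m>3$. Put three factors in $L^4$ and the others in $L^\infty$. The result is $\Lambda^k\|Y\|_4^3=\|Y\|_4^2\|\nabla^kY\|_4$.

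(ii) Take $p=2$. The operators $\p_x$ and $\nabla$ differ by the second fundamental form applied to $Y$. By induction, for either choice of $\mathcal D$, $|\p_x^kY-\nabla^kY|$ is bounded by a finite sum of products $C_k\prod_{i=1}^m|\mathcal D^{a_i}Y|$ with $m\ge2$ and $\sum(a_i+1)=k+1$. Each factor satisfies
\[
\|\mathcal D^aY\|_{2m}\lesssim_m\|\mathcal D^aY\|_2^{1/m}\|\mathcal D^{a+1}Y\|_2^{1-1/m}\lesssim_k\Lambda^{a+1-1/m}\|Y\|_2 .
\]
So each product has $L^2$ norm $\lesssim_k\Lambda^k\|Y\|_2^m\le\|\mathcal D^kY\|_2$. The two choices of $\mathcal D$ give the two inequalities.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ABITZ} T. Alazard, N. Burq, M. Ifrim, D. Tataru, C. Zuily, Nonlinear interpolation and the flow map for quasilinear equations, arXiv:2410.06909.
\bibitem{BIKT} I. Bejenaru, A. D. Ionescu, C. E. Kenig, D. Tataru, Global Schr\"odinger maps in dimensions $d\ge2$: small data in the critical Sobolev spaces, Ann. of Math. 173 (2011), 1443--1506.
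\bibitem{Bo} J. Bourgain, Refinements of Strichartz' inequality and applications to 2D-NLS with critical nonlinearity, Int. Math. Res. Not. (1998), 253--283.
\bibitem{CSU} N.-H. Chang, J. Shatah, K. Uhlenbeck, Schr\"odinger maps, Comm. Pure Appl. Math. 53 (2000), 590--602.
\bibitem{CH} P.-H. Chung, D. Han, Large-data global criteria for two-dimensional critical-energy Schr\"odinger maps, arXiv:2610.02721.
\bibitem{DW} W. Ding, Y. Wang, Local Schr\"odinger flow into K\"ahler manifolds, Sci. China Ser. A 44 (2001), 1446--1464.
\bibitem{Do} B. Dodson, Global well-posedness for the Schr\"odinger map problem with small Besov norm, arXiv:1701.08195.
\bibitem{DM} B. Dodson, J. L. Marzuola, Schr\"odinger maps to a K\"ahler manifold in two dimensions, arXiv:2512.19559.
\bibitem{DS} B. Dodson, P. Smith, A controlling norm for energy-critical Schr\"odinger maps, Trans. Amer. Math. Soc. 367 (2015), 7193--7220.
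\bibitem{Ha} R. S. Hamilton, Three-manifolds with positive Ricci curvature, J. Differential Geom. 17 (1982), 255--306.
\bibitem{IT} M. Ifrim, D. Tataru, Global solutions for cubic quasilinear Schr\"odinger flows in two and higher dimensions, arXiv:2404.09970.
\bibitem{Li} Z. Li, Global Schr\"odinger map flows to K\"ahler manifolds with small data in critical Sobolev spaces: Energy critical case, J. Eur. Math. Soc. 25 (2023), 4879--4969.
\bibitem{Mc} H. McGahagan, An approximation scheme for Schr\"odinger maps, Comm. Partial Differential Equations 32 (2007), 375--400.
\bibitem{PV} F. Planchon, L. Vega, Bilinear virial identities and applications, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009), 261--290.
\bibitem{SU} R. Schoen, K. Uhlenbeck, Boundary regularity and the Dirichlet problem for harmonic maps, J. Differential Geom. 18 (1983), 253--268.
\bibitem{Sm} P. Smith, Conditional global regularity of Schr\"odinger maps: subthreshold dispersed energy, Anal. PDE 6 (2013), 601--686.
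\bibitem{St} E. M. Stein, Harmonic Analysis, Princeton University Press, 1993.
\bibitem{SSB} P.-L. Sulem, C. Sulem, C. Bardos, On the continuous limit for a system of classical spins, Comm. Math. Phys. 107 (1986), 431--454.
\bibitem{TaoW} T. Tao, Global regularity of wave maps II. Small energy in two dimensions, Comm. Math. Phys. 224 (2001), 443--544.
\bibitem{TaoC} T. Tao, Geometric renormalization of large energy wave maps, Journ\'ees \'Equations aux d\'eriv\'ees partielles (2004), Exp. No. XI.
\bibitem{TaoB} T. Tao, Nonlinear Dispersive Equations: Local and Global Analysis, CBMS 106, Amer. Math. Soc., 2006.
\bibitem{Tat} D. Tataru, Rough solutions for the wave maps equation, Amer. J. Math. 127 (2005), 293--377.
\bibitem{ZZ} Z. Zhang, Y. Zhou, Global well-posedness of non-integrable hyperbolic-elliptic Ishimori system in the critical Sobolev space, arXiv:2601.03576.
\end{thebibliography}

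\end{document}
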